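\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem*{thmMain}{Main Theorem}
\newtheorem*{corMain}{Corollary for Knots}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A single skein relation for the potential function]
{A single skein relation for\\ Conway's potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang characterized the Conway potential function (CPF) of colored links by five axioms.
We show that his three-string relation alone determines the CPF, up to a constant factor, on links with any prescribed list of colors that are not all equal.
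It follows that his axioms have a unique minimal sufficient subset, which has three members.
For one color we find all solutions of the relation: they come from the Conway polynomials of sublinks.
We also settle Jiang's questions on replacing this relation and on generating the ideal of skein relators.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $\mathbf T$ of independent variables, called colors, and let $\K=\mathbb C(\mathbf T)$.
A \emph{colored link} is a nonempty oriented link in $S^3$ with a color on each component.
The multiset of these colors is its \emph{type}.
A type is \emph{mixed} if it contains two different colors.
Invariants take values in $\K$ unless we say otherwise.
We write $[u]=u-u^{-1}$ and $\ang u=u+u^{-1}$.

The Conway potential function (CPF) $\nabla(L)\in\K$ is the normalized multi-variable Alexander polynomial proposed in \cite{C} and constructed in \cite{H}.
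Merging colors amounts to identifying variables.
If $L$ has the single color $t$, then $[t]\nabla(L)$ is the Conway polynomial $\mathrm C(L;z)$ at $z=[t]$.

Simplifying the axioms of J.~Murakami \cite{MJ}, Jiang \cite{J} proved that $\nabla$ is the only invariant $f$ with the five properties below.
Here $x=\sigma_1$ and $y=\sigma_2$ are the positive braid generators, a bar denotes the inverse, and the strands have colors $a,b,c$ at the top, not necessarily distinct.
The notation $u\equiv0$ means that $f$, extended linearly, vanishes whenever $u$ is inserted into a link.
\begin{gather*}
x^2+\bar x^2-\ang{ab}\equiv0;\tag{II}\\
[bc](x\bar y\bar x+\bar xyx)-[ab](\bar x\bar yx+xy\bar x)
+[a/c](xyx+\bar x\bar y\bar x)\equiv0;\tag{III}\\
f(L\sqcup\text{unknot})=0;\tag{IO}\\
f(L\cup m)=[a]\,f(L);\tag{$\Phi$}\\
f(\text{positive Hopf link})=1.\tag{H}
\end{gather*}
In ($\Phi$), $m$ is a meridian, of any color, of a component colored $a$.
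Meridians always have linking number $+1$.

We prove the following sharp form of this characterization.

\begin{thmMain}
\textup{(1)} On the links of a given mixed type, every invariant that satisfies \textup{(III)} is a constant multiple of $\nabla$.

\textup{(2)} Suppose $|\mathbf T|\ge2$. Then $\nabla$ is the only invariant of colored links that satisfies \textup{(III)}, $(\Phi)$ and \textup{(H)}.
A subset of the five axioms determines $\nabla$ if and only if it contains these three.
\end{thmMain}

Three comments place this among earlier results.

(A) The characterizations in \cite{MJ}, \cite{J} and \cite{JWZ} all assume the clasp relation (II).
Here it is a consequence, even for two strands of the same color.
H.~Murakami \cite[Remark~4.3]{MH} asked whether (II) is needed in the axioms of \cite{MJ}. It is not; see Remark~\ref{rem:Murakami}.

(B) The closest earlier work is that of Jiang, Wang and Zheng \cite{JWZ}.
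They derive (IO) from (II) and (III) for one color, and remark that this extends to colored links.
Their Theorem~1.6 characterizes the one-variable polynomial of $\mu$-component links by (II), (III) and a normalization.
Part (1) is a multi-variable counterpart that needs only one relation.

(C) The assumption of two colors cannot be removed.
For one color, (III) loses its parameter and becomes
\[
x\bar y\bar x+\bar xyx\equiv\bar x\bar yx+xy\bar x.\tag{III$_{\rm K}$}
\]
We solve this relation completely, over the integers.
Let $\mathcal M_\mu$ be the abelian group generated by the oriented links with components numbered $1,\dots,\mu$, subject to (III$_{\rm K}$).
Let $L_J$ be the sublink of $L$ with components in $J$.

\begin{thm}\label{thm:mono}
The map $L\mapsto\big(\prod_{J\in\pi}\mathrm C(L_J;z_J)\big)_\pi$ is an isomorphism
\[
\mathcal M_\mu\longrightarrow\bigoplus_\pi\bigotimes_{J\in\pi}z_J^{|J|-1}\,\mathbb Z[z_J^2],
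\]
where $\pi$ runs over the partitions of the set $\{1,\dots,\mu\}$.
\end{thm}

The case $\mu=1$ reads as follows.

\begin{corMain}
A knot invariant with values in an abelian group $G$ satisfies \textup{(III$_{\rm K}$)} if and only if it is the Conway polynomial followed by an additive map $\mathbb Z[z^2]\to G$.
\end{corMain}

Jiang \cite[Remark~2.3]{J} asked whether (III) can be replaced by Conway's four-term relation, or by his own eight-term relation.
Both hold for $\nabla$ \cite[Corollary~2.2]{J}.
After the second is factored, they are
\begin{gather*}
\bar xy\bar x-\bar yx\bar y+y\bar xy-x\bar yx\equiv0,\tag{III$_4$}\\
(c/a)\,(x-ab\,\bar x)\big(y-(a/c)\bar y\big)\big(x-(bc)^{-1}\bar x\big)\equiv0.\tag{III$_8$}
\end{gather*}
We also consider a four-term relation for the full twist $Z=(xyx)^2$:
\[
(Z-1)(Z-\omega)(Z-\omega^{-1})\equiv0,\qquad \omega=(abc)^2.\tag{III$_Z$}
\]

\begin{thm}\label{thm:replace}
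In Jiang's five axioms, \textup{(III)} can be replaced by \textup{(III$_8$)} or by \textup{(III$_Z$)}, but not by \textup{(III$_4$)}.
The Main Theorem remains true with \textup{(III$_8$)} in place of \textup{(III)}.
\end{thm}

His other question \cite[Remark~6.3]{J} is whether (II) and (III) generate all skein relators on $n$ strands.
Theorem~\ref{thm:ideal} shows that they do so exactly for $n\le3$, and that one more relator, on four strands, suffices for every $n$.

Section~\ref{sec:pure} rewrites the relations in terms of pure braids.
Section~\ref{sec:clasp} contains the main step, the derivation of (II).
A counterexample is built in Section~\ref{sec:counter}, and the Main Theorem and Theorem~\ref{thm:replace} are proved in Section~\ref{sec:main}.
The last two sections treat one color and the relator ideal.

\section{Pure braid forms of the relations}\label{sec:pure}

\subsection{Conventions}
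Braids and tangles are composed from top to bottom.
We fix an invariant $f$ on the links of one type.
We use $u\equiv0$ also when $u$ is a combination of colored tangles that connect their ends in the same way and have closed components of the same colors.
Such a relation may be multiplied by a braid on either side.
It may also be \emph{partially closed}: $\cl(u)$ is obtained by joining the last bottom end to the last top end, when their colors agree.
The Markov move gives $\cl(x^iy^{\pm1}x^j)=x^{i+j}$.
Scalar computations use
\[
[u]\ang v=[uv]+[u/v],\qquad [u][v]=\ang{uv}-\ang{u/v}.
\]

For top colors $(a,b,c)$, let $\cA=\cA(a,b,c)$ be the group algebra $\K P_3$ of the pure braid group, modulo the two-sided ideal $\{u:u\equiv0\}$.
The group $P_3$ is generated by
\[
A=x^2,\qquad B=\bar xy^2x,\qquad C=y^2,
\]
which clasp the strands $12$, $13$ and $23$.
The element $Z=ABC=BCA=CAB$ is central.
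Let $\cA'$ be the quotient of $\cA$ by the annihilator of $Z-1$.
Thus $u=0$ in $\cA'$ means $(Z-1)u=0$ in $\cA$.

\subsection{The three-string relations}
Multiply (III) on the right by $xyx$.
Its six braids become $A$, $ZA^{-1}$, $C$, $ZC^{-1}$, $Z$, $1$, in this order.
The same multiplication turns (III$_8$) into
$(c/a)(A-ab)(B-a/c)(C-(bc)^{-1})$.

Conjugation by $yx$ permutes $A,B,C$ cyclically, and conjugation by $xyx$ exchanges $A$ and $C$.
So every ordered pair $(X,Y)$ of distinct elements of $\{A,B,C\}$ is conjugate to $(A,C)$.
Let $X$ clasp the colors $a',b'$ and $Y$ the colors $b',c'$, where $b'$ belongs to the common strand.
Then (III) and (III$_8$) are equivalent, respectively, to
\begin{gather}
[b'c'](X+ZX^{-1})-[a'b'](Y+ZY^{-1})+[a'/c'](Z+1)=0,\label{eq:III}\\
(X-a'b')(ZX^{-1}Y^{-1}-a'/c')\big(Y-(b'c')^{-1}\big)=0.\label{eq:8}
\end{gather}

Suppose that $X$ and $Y$ satisfy (II).
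Then $p_X=(X-(a'b')^{-1})/[a'b']$ is the idempotent for the eigenvalue $a'b'$ of $X$, and $p_Y$ is defined likewise.
Eliminating $X^{-1}$ and $Y^{-1}$, the left side of \eqref{eq:III} becomes
\[
(1-Z)\big([b'c']X-[a'b']Y+[a'/c']\big)=[a'b'][b'c'](1-Z)(p_X-p_Y).
\]
In \eqref{eq:8} the outer factors are nonzero multiples of $1-p_X$ and $p_Y$, and between them $X^{-1}Y^{-1}$ may be replaced by $a'/c'$.
Hence the two relations say, respectively,
\begin{align}
p_X&=p_Y\quad\text{in }\cA',\label{eq:IIIp}\\
(1-p_X)p_Y&=0\quad\text{in }\cA'.\label{eq:8p}
\end{align}
From \eqref{eq:8p} for both $(X,Y)$ and $(Y,X)$ we get
\begin{equation}\label{eq:eigen}
Xp_Y=a'b'\,p_Y,\qquad (1-p_Y)X=(a'b')^{-1}(1-p_Y)\qquad\text{in }\cA'.
\end{equation}
We also note that
\begin{equation}\label{eq:central}
XY+(XY)^{-1}\ \text{ commutes with $X$ and $Y$}.
\end{equation}
Indeed, up to a constant it is $XY+YX-\ang{a'b'}Y-\ang{b'c'}X$, while $X^2-\ang{a'b'}X=Y^2-\ang{b'c'}Y=-1$.

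\begin{prop}\label{prop:equiv}
If \textup{(II)} holds, then \textup{(III)}, \textup{(III$_8$)} and \textup{(III$_Z$)} are equivalent.
They imply $(Z-1)(Z-\omega)p_A=0$.
\end{prop}

\begin{proof}
We work in $\cA'$.
Relation (III) says $p_A=p_B=p_C$.
This gives \eqref{eq:8p} and $Z=ABC=\omega p_A+\omega^{-1}(1-p_A)$, hence (III$_8$), (III$_Z$) and the last assertion.

Assume (III$_8$), and let $q$ be any of $p_A,p_B,p_C$.
By \eqref{eq:eigen}, $Zq=\omega q$ and $(1-q)Z=\omega^{-1}(1-q)$.
Adding these gives $q=(Z-\omega^{-1})/[\omega]$, because $Z$ is central.
So the three idempotents coincide.

Assume (III$_Z$).
Then $\cA'$ is a product of two algebras, in each of which $Z$ is a scalar $\zeta=\omega^{\pm1}$.
By \eqref{eq:central}, $AB+(AB)^{-1}=\zeta\ang{bc}-[\zeta]C$ is central there.
So $C$ is central, and similarly $A$ and $B$ are.
A product $(ab)^{\pm1}(ac)^{\pm1}(bc)^{\pm1}$ can equal $\zeta$ only if its three signs agree.
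Hence $p_A=p_B=p_C$.
\end{proof}

\section{Recovering the clasp relation}\label{sec:clasp}

The argument rests on a symmetry of the two-string tangle
\[
W=\cl(y\bar xy).
\]
Its underlying permutation is trivial.

\begin{lem}\label{lem:W}
Up to isotopy, $xW=Wx$ and $\cl(W)=\cl(x^2)$.
\end{lem}

\begin{proof}
After the closure, the two crossings $y$ bound a bigon and form a vertical twist.
The tangle $W$ is the horizontal sum of the crossing $\bar x$ and this twist, so it is rational.
Now $xW\bar x$ is isotopic to $W$ turned through $180^\circ$ about the vertical axis.
A rational tangle is isotopic, with its ends fixed, to its image under this half-turn (the Flipping Lemma of \cite{KL}).
This proves the first claim.

In $\cl(W)$, slide the first $y$ around the two closing arcs to get $\cl(\cl(\bar xy^2))$.
This is a curled strand carrying a meridian, so it is $\cl(x^2)$.
\end{proof}

\begin{lem}\label{lem:distinct}
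Each of \textup{(III)} and \textup{(III$_8$)} implies \textup{(II)} for $a\ne b$.
\end{lem}

\begin{proof}
Put $c=b$ and multiply by $y$ on the right.
The six braids of (III) become
\begin{equation}\label{eq:six}
x^2\bar y\bar x,\quad yx,\quad y\bar x,\quad x(y\bar xy),\quad x^2yx,\quad \bar y\bar x.
\end{equation}
The third strand can now be closed, and no new component appears.
We get
\[
2[b^2]x-[ab](\bar x+xW)+[a/b](x^3+\bar x)\equiv0
\]
for the top colors $(a,b)$.
Multiplying by $\bar x$ on the right keeps these top colors, and multiplying on the left exchanges them.
By Lemma~\ref{lem:W} both give the same expression.
So
\begin{equation}\label{eq:W}
[ab]\,W\equiv[a/b](A+A^{-1})+2[b^2]-[ab]A^{-1}
\end{equation}
holds for \emph{both} orders of the colors.
Equivalently, for a fixed order it also holds with $a$ and $b$ exchanged in the coefficients.
The difference of the two versions is
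\[
0\equiv2[a/b](A+A^{-1})-2([a^2]-[b^2])=2[a/b]\big(A+A^{-1}-\ang{ab}\big).
\]

For (III$_8$), use $\cl(yxy)=A$ and $\cl(\bar yx^{\pm1}y)=1$.
The same steps give
\[
(A-ab)(b^2A-W-ab+a/b)\equiv0
\]
for both orders of the colors.
The difference of the two versions is now $(b^2-a^2)(A-ab)(A-(ab)^{-1})$.
\end{proof}

\begin{lem}\label{lem:equal}
On a mixed type, each of \textup{(III)} and \textup{(III$_8$)} implies \textup{(II)} for $a=b$ as well.
\end{lem}

\begin{proof}
Choose a color $c\ne a$ in the type.
An arc of color $c$ can be pulled alongside any two given strands.
So it is enough to show that $Q=A+A^{-1}-\ang{a^2}$ vanishes in $\cA=\cA(a,a,c)$.
By Lemma~\ref{lem:distinct}, $B$ and $C$ satisfy (II).
Put $q=p_C$ and $\omega=a^4c^2$.
We shall prove:
\begin{enumerate}
\item[(i)] $Q=0$ in $\cA/(Z-1)$;
\item[(ii)] $Q=0$ and $Z=\omega q+\omega^{-1}(1-q)$ in $\cA'$.
\end{enumerate}
These suffice.
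By (i), $Q=(Z-1)u$ for some $u\in\cA$.
By (ii), $Z-1$ is invertible in $\cA'$, so $u=0$ there.
This means $(Z-1)u=0$ in $\cA$.

{\it The case of \textup{(III)}.}
For $Z=1$, relation \eqref{eq:III} for $(A,C)$ gives
\[
[ac](A+A^{-1})=[a^2]\ang{ac}-2[a/c]=[ac]\ang{a^2},
\]
which is (i).
In $\cA'$ we have $B=C$ by \eqref{eq:IIIp}.
So $Z=AC^2$, and $\cA'$ is commutative.
Multiplying \eqref{eq:III} for $(A,C)$ by $q$ gives
\begin{align*}
0&=\big([ac](A+a^2c^2)-[a^2]\,ac\,(1+A)+[a/c](a^2c^2A+1)\big)q\\
&=c\,[c][ac]\,(a^2-A)q.
\end{align*}
Thus $Aq=a^2q$.
Inverting the variables only changes the sign of \eqref{eq:III}, so the same computation gives $A(1-q)=a^{-2}(1-q)$.
This proves (ii).

{\it The case of \textup{(III$_8$)}.}
Relation \eqref{eq:8} for $(A,C)$ and $(C,A)$ gives
\begin{equation}\label{eq:two}
\begin{gathered}
(A-a^2)(B-a/c)\,q=0,\\
(1-q)(C^{-1}BC-c/a)(A-a^{-2})=0.
\end{gathered}
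\end{equation}
The middle factors are invertible, since the eigenvalues of $B$ are $(ac)^{\pm1}$.
For $Z=1$ we have $A^{-1}=BC$, so $Q$ is central by \eqref{eq:central}.
As $Q=A^{-1}(A-a^2)(A-a^{-2})$, we get $Qq=(1-q)Q=0$.
This is (i).

In $\cA'$, apply \eqref{eq:eigen} with $(X,Y)=(B,C)$.
It turns the middle factors of \eqref{eq:two} into nonzero scalars, so $Aq=a^2q$ and $(1-q)A=a^{-2}(1-q)$.
Hence $Zq=\omega q$ and $(1-q)Z=\omega^{-1}(1-q)$.
The formula for $Z$ follows, and it shows that $q$ is central.
So $A=a^2q+a^{-2}(1-q)$, and $Q=0$.
\end{proof}

\section{A counterexample for Conway's four-term relation}\label{sec:counter}

Let $L$ have components $L_1,\dots,L_\mu$, colors $t_1,\dots,t_\mu$ and linking numbers $\ell_{ij}$.
Put $v_{ij}(\ell)=[(t_it_j)^\ell]/[t_it_j]$, so that $v_{ij}(0)=0$ and $v_{ij}(1)=1$.
Define
\[
g(L)=\sum_G\ \prod_i[t_i]^{\deg_G i}\,\nabla(L_i)\prod_{ij\in G}v_{ij}(\ell_{ij})\prod_{ij\notin G}v_{ij}(1-\ell_{ij}).
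\]
Here $G$ runs over the connected simple graphs on $\{1,\dots,\mu\}$ that are not trees, and $ij$ runs over pairs $i<j$.
This is a Laurent polynomial, independent of the numbering.

\begin{prop}\label{prop:counter}
The invariant $\nabla+g$ satisfies \textup{(II)}, \textup{(III$_4$)}, \textup{(IO)}, $(\Phi)$ and \textup{(H)}, and it differs from $\nabla$.
\end{prop}

\begin{proof}
We have $g=0$ for $\mu\le2$, which gives (H).
On the closure of $Z$, only the triangle occurs, and $g=[a][b][c]\ne0$.
It remains to check the four linear relations for $g$.

{\it Relation \textup{(II)}.}
If the strands lie on different components $L_i,L_j$, only $\ell_{ij}$ changes, and
$v_{ij}(\ell+1)+v_{ij}(\ell-1)=\ang{t_it_j}v_{ij}(\ell)$.
If both lie on $L_i$, only $\nabla(L_i)$ changes, and it satisfies (II).

{\it Relation \textup{(III$_4$)}.}
If all three strands lie on $L_i$, again only $\nabla(L_i)$ changes.
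Otherwise, observe that each pair of strands crosses once, with the same sign, in $\bar xy\bar x$ and in $\bar yx\bar y$.
The two links then have the same linking numbers and isotopic components, so the two terms cancel.
The same holds for $y\bar xy$ and $x\bar yx$.

{\it Relations \textup{(IO)} and $(\Phi)$.}
If $L_k$ is a split unknot, a graph can contribute only if $k$ is isolated in it. So none does.
If $L_k$ is a meridian of $L_i$, a graph can contribute only if $k$ is a leaf attached to $i$.
Deleting that leaf is a bijection onto the graphs for $L\setminus L_k$.
It divides each term by $[t_i][t_k]\nabla(L_k)=[t_i]$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{prop}\label{prop:rankone}
On the links of any given type, an invariant that satisfies \textup{(II)} and \textup{(III)} is a constant multiple of $\nabla$.
\end{prop}

\begin{proof}
{\it Split unknots} (compare \cite{JWZ}).
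By (II), relation \eqref{eq:W} simplifies to
\[
W\equiv\ang{a/b}-A^{-1}\equiv A-[a][b].
\]
This is valid for $a=b$ too.
Close the second strand.
Since $\cl(W)=\cl(A)$, we get $[a][b]\cl(1)\equiv0$, which is (IO).

{\it Moving a meridian.}
The tangles $m_1=\cl(B)$ and $m_2=\cl(C)$ have a meridian of color $c$ on the first and second strand, respectively.
They commute with $A$.
Put $R=\cl(BC)$.
Close the third strand in \eqref{eq:III}, for the pairs $(A,C)$ and $(A,B)$.
Using (IO), $ZC^{-1}=AB$ and $ZB^{-1}=CA$, we obtain
\begin{align*}
([bc]+[a/c]A)R&\equiv[ab](m_2+Am_1),\\
([ac]+[b/c]A)R&\equiv[ab](m_1+Am_2).
\end{align*}
Multiply by $p=p_A$ and divide by $[ab]$:
\[
(a/c)\,pR\equiv p(m_2+ab\,m_1),\qquad (b/c)\,pR\equiv p(m_1+ab\,m_2).
\]
Eliminating $R$ gives $p([b]m_1-[a]m_2)\equiv0$.
The computation for $1-p$ is the same with the variables inverted.
Hence
\begin{equation}\label{eq:move}
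[b]\,m_1\equiv[a]\,m_2.
\end{equation}
So a meridian can be moved to any other component, at the cost of a known factor.

{\it Reduction to one link.}
We use Jiang's reduction lemma \cite[Lemma~5.2]{J}.
It says that, modulo (II) and (III) and for any coloring, each $\beta\in B_n$ is a linear combination of braids $\alpha\sigma_{n-1}^k\gamma$ with the same permutation as $\beta$, where $\alpha,\gamma\in B_{n-1}$ and $k\in\{0,\pm1,2\}$.
The closure of such a braid is $\wh{\alpha\gamma}$, with a split unknot added if $k=0$ and a meridian added if $k=2$.
By induction on $n$, every link reduces to a combination of \emph{Hopf forests} of the same type.
These are the links with an unknot for each vertex of a forest and a positive Hopf clasp for each edge.

Fix a color $a$ in the type.
In a Hopf forest, choose a vertex $v$ of color $a$.
As long as some leaf other than $v$ is not attached to $v$, move it to $v$ by \eqref{eq:move}.
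The degree of $v$ increases, so this stops, at a star centered at $v$ together with isolated vertices.
By (IO), $f$ is therefore determined by its value on the connected star with center colored $a$.
There $\nabla=[a]^{\mu-2}\ne0$, where $\mu$ is the number of components.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Lemmas~\ref{lem:distinct} and~\ref{lem:equal} and Proposition~\ref{prop:rankone}.

Let $f$ satisfy (III), ($\Phi$) and (H).
Any link becomes mixed when a meridian of a suitable color is added.
So (1) and ($\Phi$) give $f=\lambda_\tau\nabla$ on every type $\tau$.
By ($\Phi$), $\lambda_\tau$ does not change when a color is added to $\tau$.
Any two types lie in a common one, so $\lambda_\tau$ is constant, and it is $1$ by (H).

Each of these three axioms is needed even if the other four are kept.
Without (III), take $\nabla+g$.
Without ($\Phi$), take $(\mu-1)\nabla$.
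Without (H), take $2\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replace}]
The first sentence follows from Propositions~\ref{prop:equiv} and~\ref{prop:counter}.
On a mixed type, (III$_8$) implies (II) by Section~\ref{sec:clasp}, and then (III) by Proposition~\ref{prop:equiv}.
So the proof above applies to it.
\end{proof}

\begin{rem}
For $\mathbf T=\{t\}$, let $f(L)$ be $([t]/[t^2])^{\mu-2}$ times $\nabla(L)$ evaluated at $t^2$.
This satisfies (III), (IO), ($\Phi$) and (H), and differs from $\nabla$ on the trefoil.
So two colors are needed in (2).

A modified relation does work alone on every type, knots included:
\[
\text{(III)}+\text{(II)}\cdot xyx\equiv0.
\]
Indeed, the partial closure of (III) with $c=a$ is identically zero.
Closing the sum therefore gives (II). Then (III) follows, and Proposition~\ref{prop:rankone} applies.
\end{rem}

\begin{rem}\label{rem:Murakami}
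The axioms of \cite{MJ} include ($\Phi$), Conway's identity
\[
x-\bar x\equiv[a]\qquad\text{for two strands of color }a,\tag{I}
\]
and the following relation (see \cite[Example~4.10]{J}):
\begin{multline*}
\ang a[b]\,yx^2y-[b]\ang c\,xy^2x-[c/a](AC+CA)\\
+[bc/a]\ang c A-\ang a[ab/c]\,C-[c^2/a^2]\equiv0.
\end{multline*}
Put $c=b$, multiply by $\bar y$ on the right, and close the third strand.
All but two terms simplify by a Markov move.
By (I) and ($\Phi$), those two are
\[
\cl(xy^2x\bar y)=xWx\equiv A(A-[a][b]),\qquad \cl(CA\bar y)\equiv A+[a][b].
\]
The sum is $-[b^2](A^2-\ang{ab}A+1)$.
So (II) is redundant in that system too.
\end{rem}

\section{Links of one color}\label{sec:mono}

In this section the coefficients are integers, and $\equiv$ means equality modulo (III$_{\rm K}$).
Let $\mathcal B_n$ be $\mathbb ZB_n$ modulo the two-sided ideal generated by this relation.
It is graded by permutations.
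Put $D_i=\sigma_i-\sigma_i^{-1}$.
Relation (III$_{\rm K}$) says that $D_2$ commutes with $\sigma_1^2$.
It is an analogue, for links, of the two-term relation of Bar-Natan and Garoufalidis \cite{BG} for chord diagrams.

\begin{lem}\label{lem:commute}
In $\mathcal B_n$, each $D_i$ commutes with all pure braids.
\end{lem}

\begin{proof}
By conjugation it suffices to treat $D_1$.
Conjugating the relation by $xyx$ shows that $D_1$ commutes with $\sigma_2^2$.
It also commutes with $\sigma_1,\sigma_3,\dots,\sigma_{n-1}$.
The subgroup generated by these braids contains all the standard generators of $P_n$.
\end{proof}

So $D_1$ commutes with every braid whose permutation preserves $\{1,2\}$.
Hence $\beta D_1\beta^{-1}$ depends only on the top positions $\{i,j\}$ of the strands of $\beta$ that end at $\{1,2\}$.
Call it $D_{ij}$.
Moving $D_{ij}$ past a braid just permutes its indices.
Since $D_{kl}$ is a difference of two braids with permutation $(k\,l)$, moving $D_{ij}$ past $D_{kl}$ applies $(k\,l)$ to $i$ and $j$.

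\begin{lem}\label{lem:span}
The group $\mathcal B_n$ is spanned by the braids $\alpha\sigma_{n-1}^k\gamma$ with $\alpha,\gamma\in B_{n-1}$ and $k\in\mathbb Z$.
\end{lem}

\begin{proof}
Consider the products $M\beta$, where $M$ is a monomial in the $D_{ij}$ and $\beta$ is a positive permutation braid.
Their span is closed under left multiplication by $\sigma_i^{\pm1}$, because $\sigma_i^2=1+D_i\sigma_i$ and $\sigma_i^{-1}=\sigma_i-D_i$.
So they span $\mathcal B_n$.
Each such $\beta$ has the form $\alpha\sigma_{n-1}^\varepsilon\gamma$ with $\varepsilon\in\{0,1\}$.

In $M$, the letters without the index $n$ can be brought to the left.
Also, $D_{in}D_{jn}=D_{ij}D_{in}$ for $i\ne j$, which lowers the number of letters with index $n$.
So $M=M'D_{jn}^k$, where $M'$ comes from $\mathbb ZB_{n-1}$.
After passing $\alpha$ to the left, it remains to treat $D_{jn}^k\sigma_{n-1}^\varepsilon$.
The case $j=n-1$ is clear.
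If $\varepsilon=0$, use that $D_{jn}$ is conjugate to $D_{n-1}$ under $B_{n-1}$.
If $\varepsilon=1$ and $j<n-1$, use $D_{jn}^k\sigma_{n-1}=\sigma_{n-1}D_{j,n-1}^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
{\it The map is well defined.}
Write (III$_{\rm K}$) as $xD_2\bar x\equiv\bar xD_2x$, and fix $\pi$.
The crossing $D_2$ involves strands $1$ and $3$.
If these lie in different blocks, both sides give zero.
If they lie in one block and strand $2$ in another, the sublinks on the two sides agree.
If all three lie in one block, use the skein relation $D_2=z$ of the Conway polynomial.

{\it Local relations.}
Put $D=x-\bar x$.
Define combinations of one-string tangles
\[
o=\cl(1),\qquad h=\cl(Dx),\qquad \kappa=\cl(D^2x).
\]
Thus $o$ adds a split unknot, $h$ is a meridian minus a split unknot, and $\kappa$ is a trefoil minus a trivial strand.
A subscript indicates the strand into which such a tangle is tied.
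Sliding along strands gives $Dh_2=h_1D$ and $D\kappa_2=\kappa_1D$.
We claim that
\begin{equation}\label{eq:local}
h_1D\equiv h_2D,\qquad \kappa_1D\equiv D^3\equiv\kappa_2D,\qquad \cl(D^2)\equiv0.
\end{equation}

The first relation is the closure of $D_1(y^2-1)=(y^2-1)D_1$.
For the second, $D_2^2$ is pure, so
\[
D_1D_2^2\,y=D_2^2D_1\,y=D_1D_{13}^2\,y=D_1\,y\,D_1^2.
\]
Closing gives $\kappa_1D\equiv D^3$, and conjugating by $x$ gives $\kappa_2D\equiv D^3$.
For the third, multiply (III$_{\rm K}$) by $y$ and close.
By \eqref{eq:six}, $W\equiv2-\bar x^2$.
Close again and use $\cl(W)=\cl(x^2)$.

{\it A spanning set.}
The elements $D^j$ and $D^jx$, $j\ge0$, span $\mathbb Z[x^{\pm1}]$, and $\cl(D)=0$.
By \eqref{eq:local}, each $\cl(x^k)$ is therefore equivalent to a combination of $o$, $\kappa^j$ and $\kappa^jh$.
Tying a fixed tangle into a given component respects (III$_{\rm K}$).
So Lemma~\ref{lem:span} and induction on the number of strands show that $\mathcal M_\mu$ is spanned by the results of repeatedly tying $o$, $h$ and $\kappa$ into an unknot.

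Such an element is a forest on $\{1,\dots,\mu\}$, with a copy of $Dx=x^2-1$ for each edge and a power of $\kappa$ at each vertex.
By \eqref{eq:local}, a factor $\kappa$ can slide along an edge, and so can a leaf that carries no $\kappa$.
In each tree, first move all factors $\kappa$ to the least vertex, and then move leaves there until the tree is a star.
So $\mathcal M_\mu$ is spanned by elements $E(\pi,n)$, consisting of a star on each block $J\in\pi$ with $\kappa^{n_J}$ at its center.

{\it Their images.}
Consider the coordinate of $E(\pi,n)$ at a partition $\pi'$.
If an edge joins two blocks of $\pi'$, its two terms cancel.
If a block of $\pi'$ meets two blocks of $\pi$, its sublink is split in every term.
So only the coordinate $\pi'=\pi$ can be nonzero.
The Conway polynomial is multiplicative under connected sum, and $h$ and $\kappa$ contribute $z$ and $z^2$.
So that coordinate is $\prod_Jz_J^{|J|-1+2n_J}$.
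The spanning set thus maps bijectively onto a basis of the target.
\end{proof}

\section{The relator ideal}\label{sec:ideal}

We recall the setting of \cite[Section~4]{J}, with $\mathbf T$ infinite.
Let $\mathbb P_n$ be the ring of rational functions in $t_1,\dots,t_n$ whose denominators survive the substitution $\rho:t_i\mapsto t$.
It is a local ring with residue field $\mathbb C(t)$.
In the twisted group algebra $\mathbb P_nB_n$, braids permute the variables, and $t_i$ stands for the $i$-th top color.
A \emph{skein relator} is a combination of braids with a common permutation that gives a relation for $\nabla$ under every coloring.
The relators span a two-sided ideal $\mathfrak R_n$.
Let $\mathfrak I_n\subset\mathfrak R_n$ be the ideal generated by (II) and (III), or by those of them that fit on $n$ strands.
Put
\[
\mathrm{(IV)}=(\sigma_1^2-t_1t_2)(\sigma_3^2-t_3t_4)\,\sigma_2^2\,(\sigma_1^2-t_1^{-1}t_2^{-1})(\sigma_3^2-t_3^{-1}t_4^{-1}).
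\]

\begin{thm}\label{thm:ideal}
We have $\mathfrak I_n=\mathfrak R_n$ if and only if $n\le3$.
For $n\ge4$, the ideal $\mathfrak R_n$ is generated by \textup{(II)}, \textup{(III)} and \textup{(IV)}, and $\mathfrak R_n/\mathfrak I_n$ is a torsion $\mathbb P_n$-module.
\end{thm}

The relator (IV) is a colored version of the known four-strand relation for the hook quotient of the Hecke algebra (cf.\ \cite{MR}).
The corresponding representations of colored braids go back to \cite{MJ}.
Our concern is the comparison of the two ideals over $\mathbb P_n$.

All these ideals are graded by permutations, so they are determined by their pure parts.
Let $E_n$ be the pure part of $\mathbb P_nB_n/\mathfrak I_n$.
Jiang's reduction lemma holds over $\mathbb P_n$, so $E_n$ is a finitely generated module, by induction on $n$.

\begin{lem}\label{lem:IV}
The element \textup{(IV)} is a skein relator, and $\phi\cdot\mathrm{(IV)}\in\mathfrak I_4$ for some nonzero $\phi\in\mathbb P_4$.
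\end{lem}

\begin{proof}
Write $a,b,c,d$ for $t_1,\dots,t_4$.
Let $E$ be $E_4$ with scalars extended to an algebraic closure of $\mathbb C(a,b,c,d)$.
Let $p$ and $q$ be the idempotents for the eigenvalue $ab$ of $\sigma_1^2$ and the eigenvalue $cd$ of $\sigma_3^2$.
Then (IV) is a multiple of $(1-p)(1-q)\sigma_2^2\,pq$.

Let $Z$ be the full twist on the first three strands, and $Z'=\sigma_3Z\sigma_3^{-1}$.
The central full twist on four strands is
\[
Z_4=Z\,\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3=\sigma_1^{-2}ZZ'\sigma_3^2.
\]
The elements $Z$, $Z'$ and $\sigma_3^2$ act on $pE$ from the left.
The computation in Proposition~\ref{prop:equiv} shows that there
\[
(Z-1)(Z-(abc)^2)=0,\qquad (Z'-1)(Z'-(abd)^2)=0.
\]
Take a composition factor of $pE$ under these operators on which $q\ne0$, and let $\zeta$ be the value of $Z_4$ on it.
The action on it is generated by two idempotents, so its dimension is at most $2$.

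In dimension $1$, $\zeta=\xi\eta\,cd/(ab)$ with $\xi\in\{1,(abc)^2\}$ and $\eta\in\{1,(abd)^2\}$.
In dimension $2$, none of $Z,Z',\sigma_3^2$ is scalar, since otherwise they would commute.
Taking determinants then gives $\zeta=\pm abcd$.
So every eigenvalue of $Z_4$ on $pqE$ is, up to sign, a monomial of positive degree in $c$.

Inverting the variables preserves $\mathfrak I_4$ and sends $p,q$ to $1-p,1-q$.
So the eigenvalues of $Z_4$ on $(1-p)(1-q)E$ have negative degree in $c$.
Hence (IV) is killed by two coprime polynomials in the central element $Z_4$, and it vanishes in $E$.
This gives $\phi$.

Now insert (IV) into a cylinder of a link.
Suppose first that the four strands lie on four different components.
Give all components distinct colors. Then $\phi\ne0$, so the relation holds for $\nabla$.
It persists when colors are merged.

Suppose next that a component passes through the cylinder more than once.
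Bring two different outside arcs of it side by side.
The identity (I), valid for $\nabla$, replaces them by $(x-\bar x)/[t]$, where $t$ is their color.
In both terms the component has split into two, each meeting the cylinder.
Repeating this leads to the first case.
\end{proof}

Let $H_n$ be the Hecke algebra over $\mathbb C(t)$.
Its generators $g_i$ satisfy the braid relations and $g_i^2=1+zg_i$, where $z=[t]$.

\begin{lem}\label{lem:Hecke}
The map $\sigma_i\mapsto g_i$ induces an isomorphism $E_n\otimes_\rho\mathbb C(t)\to H_n$.
\end{lem}

\begin{proof}
The source is the pure part of $\mathbb C(t)B_n$ modulo (II) and (III$_{\rm K}$).
Both relations hold in $H_n$, so the map is defined.
In this quotient of $\mathbb C(t)B_n$, put $s_i=D_i/z$ and $g_i'=s_i\sigma_i=(\sigma_i^2-1)/z$.
By (II), $s_i^2=1$, so $(g_i')^2=1+zg_i'$.
By Lemma~\ref{lem:commute}, every $s_j$ commutes with every $g_i'$.
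Thus $\sigma_i=s_ig_i'$ conjugates $s_j$ in the same way as $s_i$ does.

The identity $\sigma_is_{i+1}\sigma_i^{-1}=\sigma_{i+1}^{-1}s_i\sigma_{i+1}$ now shows that the $s_i$ satisfy the relations of the symmetric group.
Hence the $g_i'$ satisfy the braid relations, and a pure word in the $\sigma_i$ equals the same word in the $g_i'$.
So $g_i\mapsto g_i'$ is the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
We use the following facts from \cite{Jo}.
The algebra $H_n$ is split semisimple, with blocks indexed by partitions of $n$ and with the branching rule of the symmetric group.
If $\chi_k$ is the character of the hook $(n-k,1^k)$, then for one color
\begin{equation}\label{eq:Jones}
\nabla(\wh\beta)=\frac1{[t^n]}\sum_{k=0}^{n-1}(-1)^k\chi_k(\beta).
\end{equation}

Put $e_-=(g_1-t)(g_3-t)$ and $e_+=(g_1+t^{-1})(g_3+t^{-1})$.
Since $e_-e_+=0$, the image of (IV) in $H_4$ is $z^5e_-g_2e_+$.
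The element $e_+$ is nonzero only in the blocks $(4)$, $(3,1)$, $(2,2)$, and $e_-$ only in their transposes.
In the two-dimensional representation $(2,2)$ we have $g_1=g_3$.
There $e_-g_2e_+\ne0$, for otherwise an eigenline of $g_1$ would be invariant.
So (IV) generates the block $(2,2)$ of $H_4$.
By the branching rule, it generates the sum of the non-hook blocks of $H_n$ for $n\ge4$.
In particular $\mathrm{(IV)}\in\mathfrak R_n\setminus\mathfrak I_n$ for such $n$.

Let $\mathfrak J_n\subset\mathfrak R_n$ be generated by $\mathfrak I_n$ and, if $n\ge4$, by (IV).
For $n\le3$ all partitions are hooks.
So for every $n$, the pure part of $\mathbb P_nB_n/\mathfrak J_n$ reduces under $\rho$ to a quotient of the sum of the hook blocks.
Choose pure braids $\beta_1,\dots,\beta_N$ that give a basis of this sum.
By Nakayama's lemma they span the pure part of $\mathbb P_nB_n/\mathfrak J_n$.

Form the matrix $\big(\nabla(\wh{\beta_i\beta_j})\big)$ with $n$ distinct colors.
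By \eqref{eq:Jones}, its image under $\rho$ is nonsingular, so it is nonsingular itself.
Hence the $\beta_i$ are linearly independent modulo $\mathfrak R_n$.
Therefore $\mathfrak J_n=\mathfrak R_n$.
The torsion statement now follows from Lemma~\ref{lem:IV}.
\end{proof}

\begin{rem}
In particular, all relators on two strands follow from (II).
By Proposition~\ref{prop:counter}, no set of them can take the place of (III).
So three strands are necessary in a characterization of this kind.
\end{rem}

\end{document}
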